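\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^\frown}

\begin{document}

\title{Degrees of Categoricity on a Cone via Backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Csima and Harrison-Trainor proved that, on a cone, each countable structure has strong degree of categoricity $\bz^{(\alpha)}$ for some $\alpha$. We give a short proof which uses no metatheorem, no true stages, and no determinacy. The copy which codes the $\alpha$th jump is built by a construction with two cases: make a new guess, or return to a guess which has been contradicted. Successor and limit ordinals are treated alike, and the base of the cone is explicit.
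\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Csima and Harrison-Trainor \cite{CHT} which determines how hard it is, on a cone of Turing degrees, to compute isomorphisms between copies of a structure. All structures and languages are countable. Our reference for background is \cite{AK}.

Between two computable copies of $(\mathbb{Q},<)$ there is always a computable isomorphism. For $(\omega,<)$ the oracle $\bz'$ always suffices, and for some pairs of copies it is necessary. Fokina, Kalimullin and R.~Miller \cite{FKM} began the study of such optimal oracles.

\begin{definition}
The \emph{degree of categoricity} of a computable structure is the least degree, if there is one, which computes an isomorphism between any two computable copies. It is \emph{strong} if, for some pair of computable copies, every isomorphism between them computes it.
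\end{definition}

Many degrees arise in this way. Csima, Franklin and Shore \cite{CFS} obtained $\bz^{(\alpha)}$ for each computable $\alpha$, and Csima and Ng \cite{CN} obtained all $\Delta^0_2$ degrees. There are also structures with no degree of categoricity \cite{Miller}. On a cone, only the iterated jumps remain.

\begin{theorem}[{Csima and Harrison-Trainor \cite[Theorem 1.5]{CHT}}]\label{thm:main}
For every countable structure $\A$ there is a countable ordinal $\alpha$ such that $\A$ has strong degree of categoricity $\bz^{(\alpha)}$ on a cone. Namely, $\alpha$ is least such that $\A$ is $\Delta^0_{1+\alpha}$ categorical on a cone.
\end{theorem}

The work lies in building a $\bd$-computable copy of $\A$ whose isomorphisms with $\A$ code $\bd^{(\alpha)}$. Constructions of this kind go back to Ash's $\alpha$-systems \cite{Ash86,Ash87}. The proof in \cite{CHT} takes Montalb\'an's approximations to the iterated jumps and his true stage relations \cite{Mon14}, extends his metatheorem to limit ordinals, and then verifies its hypotheses for a suitable system. The tools have since been improved. Greenberg and Turetsky gave another development of true stages (see \cite{DGHT}). Montalb\'an's game metatheorem \cite{MonGame,MonBook} makes applications much shorter, but it is itself proved using true stages.

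Our proof does without this machinery. We replace $\bd^{(\alpha)}$ by a set $K$ defined by a well-founded recursion
\[ n\in K \iff I_n\cap K=\emptyset, \]
where the sets $I_n$ are uniformly $\bd$-c.e. The construction keeps a finite list of guesses of the form ``$n\in K$''. When the list contains guesses for both $n$ and some $m\in I_n$, we return to the point where the guess for $n$ was made, and put the guess for $m$ in its place. For the verification, we call a guess \emph{sound} if it is never refuted in this way by a sound guess. It is then almost immediate that each list of sound guesses is later extended by another sound guess (Lemma~\ref{lem:path}). This observation replaces both the true stages and the metatheorem. We need no hierarchy of relations between stages, and each stage involves at most one back-and-forth level.

Several ingredients are borrowed. Free tuples and Lemma~\ref{lem:free} come from Ash \cite{Ash87} and Ash and Knight \cite[Chapter 17]{AK}. Coding information by the orbit of a free tuple is the strategy of \cite{CHT}, and the successive corrections in our Lemma~\ref{lem:coding} are adapted from \cite[Lemma 6.1]{CHT}. The way we backtrack, possibly to a position which had been abandoned, is modelled on Coquand's game semantics for classical arithmetic \cite{Coq}. It is also akin to the $\varepsilon$-substitution method, which Towsner \cite{Tow} has related to priority arguments. Both $K$ and the set of sound guesses are kernels of well-founded directed graphs, a notion due to von Neumann and Morgenstern \cite{vNM}. What we believe to be new is the use of this backtracking to build a structure, together with its verification by sound guesses. Apart from basic computability theory and the two textbook facts stated in Section~\ref{sec:cone}, we prove everything that we use.

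Section~\ref{sec:cone} contains the definitions. In Section~\ref{sec:free} we find the tuples used for coding, and in Section~\ref{sec:jump} we define $K$. The construction, and the proof of Theorem~\ref{thm:main}, are in Section~\ref{sec:main}.

\section{Relativizing to a Cone}\label{sec:cone}

The \emph{cone} with base $\be$ is the set of Turing degrees $\bd\geq\be$. Any countable structure, countable ordinal, or countable list of $L_{\omega_1\omega}$ formulas is computable relative to all degrees in some cone. For a $\bd$-computable ordinal $\gamma$, a set is $\Delta^0_{1+\gamma}(\bd)$ if it is computable in $\bd^{(\gamma)}$, and $\Sigma^0_{1+\gamma}(\bd)$ if it is c.e.\ in $\bd^{(\gamma)}$. The next two definitions are those of \cite{CHT}.

\begin{definition}
$\A$ is \emph{$\Delta^0_\beta$ categorical on a cone} if, for all $\bd$ in some cone, any two $\bd$-computable copies of $\A$ have a $\Delta^0_\beta(\bd)$ isomorphism between them.
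\end{definition}

\begin{definition}
$\A$ has \emph{strong degree of categoricity $\bz^{(\alpha)}$ on a cone} if the following hold for all $\bd$ in some cone.
\begin{enumerate}
\item $\bd^{(\alpha)}$ is least among the degrees $\bc\geq\bd$ which compute an isomorphism between any two $\bd$-computable copies of $\A$.
\item There are two $\bd$-computable copies of $\A$ such that $f\oplus\bd\geq_T\bd^{(\alpha)}$ for each isomorphism $f$ between them.
\end{enumerate}
\end{definition}

Theorem~\ref{thm:main} is trivial for finite structures, with $\alpha=0$, so we take all structures to have domain $\omega$. A \emph{tuple} is a finite sequence of \emph{distinct} elements, from $\A$ unless we say otherwise. We write $\bar p\subseteq\bar q$ if $\bar p$ is an initial segment of $\bar q$, and $\bar p\cong\bar q$ if an automorphism of $\A$ takes $\bar p$ to $\bar q$. The classes $\Sigma_\beta$ and $\Pi_\beta$ are the usual classes of $L_{\omega_1\omega}$ formulas, with $\Pi_0$ meaning finitary and quantifier-free. We use two standard facts.
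\begin{enumerate}
\item[(F1)] The orbit of each tuple in a countable structure is defined by an $L_{\omega_1\omega}$ formula (Scott; see \cite[Chapter 6]{AK}).
\item[(F2)] In a $\bd$-computable structure, the relation defined by a $\bd$-computable $\Sigma_\beta$ formula is $\Sigma^0_\beta(\bd)$, uniformly in the formula \cite[Chapter 7]{AK}.
\end{enumerate}
The upper bound in Theorem~\ref{thm:main} comes from the usual back-and-forth argument with a Scott family.

\begin{lemma}\label{lem:scott}
Let $\beta\geq1$ and fix $\bar p$. Suppose that each $\bar q\supseteq\bar p$ satisfies a $\Sigma_\beta$ formula $\varphi_{\bar q}$ such that every $\bar q'\supseteq\bar p$ satisfying $\varphi_{\bar q}$ has $\bar q'\cong\bar q$. Then $\A$ is $\Delta^0_\beta$ categorical on a cone.
\end{lemma}

\begin{proof}
Let $\bd$ compute $\A$, $\beta$, and the list of the formulas $\varphi_{\bar q}$. Given a $\bd$-computable copy $\B$, fix $\bar a$ with $(\B,\bar a)\cong(\A,\bar p)$. For tuples $\bar b\supseteq\bar a$ in $\B$ and $\bar q\supseteq\bar p$ in $\A$ of equal length, $(\B,\bar b)\cong(\A,\bar q)$ if and only if $\B\models\varphi_{\bar q}(\bar b)$. By (F2) this relation is $\Sigma^0_\beta(\bd)$, so going back and forth through it gives a $\Delta^0_\beta(\bd)$ isomorphism $\B\to\A$. Two $\bd$-computable copies can now be matched by way of $\A$.
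\end{proof}

Taking $\bar p$ empty and using (F1), we see that every structure is $\Delta^0_\beta$ categorical on a cone for some countable $\beta$.

\section{Not $\Delta^0_\beta$ Categorical on Any Cone}\label{sec:free}

In this section we turn a failure of categoricity into a supply of tuples for coding. List the atomic formulas in the variables $x_0,x_1,\dots$ effectively as $\theta_0,\theta_1,\dots$, allowing repetitions, so that $\theta_i$ uses only variables among $x_0,\dots,x_i$. Let $D(\bar p)$ be the binary string of length $|\bar p|$ whose $i$th bit is the truth value of $\theta_i(\bar p)$.

\begin{definition}[Back-and-forth relations]
Let $|\bar p|\leq|\bar q|$. Put $\bar p\leq_0\bar q$ if $D(\bar p)\subseteq D(\bar q)$. For $\gamma\geq1$, put $\bar p\leq_\gamma\bar q$ if each $\Pi_\gamma$ formula true of $\bar p$ is true of $\bar q\res|\bar p|$.
\end{definition}

Each $\leq_\gamma$ is transitive and invariant under automorphisms, and
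\[ \bar p\subseteq\bar q\ \Longrightarrow\ \bar p\leq_\gamma\bar q\ \Longrightarrow\ \bar p\leq_0\bar q. \]
The set of tuples $\bar r$ with $|\bar r|=|\bar q|$ and $\bar q\leq_\gamma\bar r$ is defined by a $\Pi_\gamma$ formula $\psi_{\bar q,\gamma}$. This is clear for $\gamma=0$. For $\gamma\geq1$, say that the variables are distinct, and for each tuple of length $|\bar q|$ outside the set, add a $\Pi_\gamma$ conjunct which fails of that tuple and holds of $\bar q$. It follows that
\begin{equation}\label{eq:bf}
\text{if $\bar p\leq_\beta\bar q$ and $\gamma<\beta$, then $\bar q\leq_\gamma\bar r$ for some $\bar r\supseteq\bar p$.}
\end{equation}
Indeed, the $\Sigma_\beta$ formula $\exists\bar y\,\psi_{\bar q,\gamma}(\bar x,\bar y)$ holds of $\bar q\res|\bar p|$, so its negation cannot hold of $\bar p$.

\begin{definition}
A tuple $\bar q\supseteq\bar p$ is \emph{$\beta$-free over $\bar p$} if for all $\bar r\supseteq\bar q$ and $\gamma<\beta$ there is $\bar r'\supseteq\bar p$ such that $|\bar r'|=|\bar r|$, $\bar r\leq_\gamma\bar r'$, and $\bar r'\res|\bar q|\ncong\bar q$.
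\end{definition}

This is a slight variant of the notion in \cite{AK}. It is invariant under automorphisms, and it is preserved when $\bar p$ is shortened.

\begin{lemma}\label{lem:free}
If $\beta\geq1$ and $\A$ is not $\Delta^0_\beta$ categorical on any cone, then there is a $\beta$-free tuple over every $\bar p$.
\end{lemma}

\begin{proof}
Suppose that there is none over $\bar p$. For each $\bar q\supseteq\bar p$ choose $\bar r$ and $\gamma$ witnessing that $\bar q$ is not $\beta$-free, and let $\varphi_{\bar q}(\bar x)$ be $\exists\bar y\,\psi_{\bar r,\gamma}(\bar x,\bar y)$, where $|\bar x|=|\bar q|$. These formulas satisfy the hypothesis of Lemma~\ref{lem:scott}, a contradiction.
\end{proof}

We will code one bit by extending $\bar p$ either to the tuple $\bar c_0$ of the next lemma or to one of $\bar c_1,\bar c_2,\dots$.

\begin{lemma}\label{lem:coding}
If $\beta\geq1$ and $\A$ is not $\Delta^0_\beta$ categorical on any cone, then every $\bar p$ has extensions $\bar c_0,\bar c_1,\dots$ such that:
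\begin{enumerate}
\item[(C1)] each $\bar c_j$ contains the least element of $\A$ not in $\bar p$;
\item[(C2)] if $i<j$, then $|\bar c_i|<|\bar c_j|$ and $\bar c_j\res|\bar c_i|\ncong\bar c_i$;
\item[(C3)] if $\bar p\leq_\beta\bar q$ and $\gamma<\beta$, then $\bar q\leq_\gamma\bar c_j$ for some $j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\bar r_j,\gamma_j)_{j>0}$ list the pairs $(\bar r,\gamma)$ with $\bar r\supseteq\bar p$ and $\gamma<\beta$, and let $(\bar r_0,\gamma_0)=(\bar p,0)$. Write $\ell_0=|\bar p|$ and $\ell_{i+1}=|\bar c_i|$. We choose $\bar c_j$ by recursion, so that it is $\beta$-free over $\bar c_j\res\ell_j$ and $\bar r_j\leq_{\gamma_j}\bar c_j$. The second condition and \eqref{eq:bf} give (C3).

To choose $\bar c_j$, start with any $\bar r\supseteq\bar r_j$ of length greater than $\ell_j$, and do the following for $i=0,\dots,j-1$ in turn. If $\bar r\res\ell_{i+1}\cong\bar c_i$, then $\bar r\res\ell_{i+1}$ is $\beta$-free over $\bar r\res\ell_i$, and we replace $\bar r$ by a tuple $\bar r'$ of the same length with
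\[ \bar r\leq_{\gamma_j}\bar r',\qquad \bar r'\res\ell_i=\bar r\res\ell_i,\qquad \bar r'\res\ell_{i+1}\ncong\bar c_i. \]
This step keeps the first $\ell_i$ entries, so it preserves $\bar p$ and the results of the earlier steps. At the end, extend $\bar r$ if necessary to contain the least element not in $\bar p$, and let $\bar c_j$ be $\beta$-free over the resulting tuple. Then (C1), (C2), and the two conditions above hold for $\bar c_j$.
\end{proof}

\section{A Description of the $\alpha$th Jump}\label{sec:jump}

We need the following routine normal form for the jump hierarchy. One should think of $n\in K$ as a $\Pi^0_{\rho(n)}$ statement, and of $I_n$ as the set of its possible counterexamples.

\begin{lemma}\label{lem:kernel}
Let $\alpha\geq1$ be a $\bd$-computable ordinal. There are a $\bd$-computable function $\rho\colon\omega\to1+\alpha$, uniformly $\bd$-c.e.\ sets $I_n\subseteq\omega$, and a set $K\subseteq\omega$ such that:
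\begin{enumerate}
\item[(K1)] if $m\in I_n$, then $\rho(m)<\rho(n)$;
\item[(K2)] $n\in K$ if and only if $I_n\cap K=\emptyset$;
\item[(K3)] $K\oplus\bd\geq_T\bd^{(\alpha)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $X\in\bd$, and identify ordinals with their codes in the given presentation of $\alpha$. Then $\bd^{(\alpha)}$ is the degree of $X\oplus H$, where the jump hierarchy $H\subseteq\alpha\times\omega$ is defined by
\[ (\gamma,k)\in H\iff\text{machine $k$ halts with oracle } X\oplus\bigl(H\cap(\gamma\times\omega)\bigr). \]
Call a finite set $F\subseteq\alpha\times\omega$ \emph{correct} if $F\cap H=\emptyset$.

We generate families $W_{\gamma,k}$ of finite subsets of $\gamma\times\omega$ by the following rule. Suppose that machine $k$ halts with oracle $X\oplus P$, where $P\subseteq\gamma\times\omega$ is finite, and let $N$ be the set of pairs in $(\gamma\times\omega)\setminus P$ which it queries. Given a set $G_{\delta,l}\in W_{\delta,l}$ for each $(\delta,l)\in P$, put $N\cup\bigcup_{(\delta,l)\in P}G_{\delta,l}$ into $W_{\gamma,k}$. The rule is finitary, so these families are uniformly $\bd$-c.e.

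By induction on $\gamma$, we have $(\gamma,k)\in H$ if and only if $W_{\gamma,k}$ has a correct member. Indeed, $(\gamma,k)\in H$ just when there is a computation as above with $P\subseteq H$ and $N$ correct. By induction, $P\subseteq H$ just when all of the $G_{\delta,l}$ can be chosen correct.

Now list the finite subsets of $\alpha\times\omega$ as $F_0,F_1,\dots$, computably in $\bd$, and set
\begin{align*}
K&=\{n: F_n\text{ is correct}\},\\
I_n&=\{m: F_m\in W_{\gamma,k}\text{ for some }(\gamma,k)\in F_n\},\\
\rho(n)&=\max\{1+\gamma:(\gamma,k)\in F_n\},\quad\text{where }\max\emptyset=0.
\end{align*}
Members of $W_{\gamma,k}$ are subsets of $\gamma\times\omega$, which gives (K1). The previous paragraph gives (K2). For (K3), note that $(\gamma,k)\notin H$ exactly when $\{(\gamma,k)\}$ is correct.
\end{proof}

By induction on $\rho(n)$, only one set $K$ satisfies (K2).

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

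We will deduce Theorem~\ref{thm:main} from the following lower bound, which is \cite[Theorem 6.2]{CHT}.

\begin{theorem}\label{thm:lower}
Let $\alpha$ be a countable ordinal, and suppose that there is no $\beta$ with $1\leq\beta<1+\alpha$ for which $\A$ is $\Delta^0_\beta$ categorical on a cone. Then for every $\bd$ in some cone, $\A$ has a $\bd$-computable copy $\B$ such that
\begin{enumerate}
\item $\bd^{(\alpha)}$ computes an isomorphism $\B\to\A$, and
\item $f\oplus\bd\geq_T\bd^{(\alpha)}$ for every isomorphism $f\colon\B\to\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\alpha=0$ we can take $\B=\A$, so assume $\alpha\geq1$. The base of the cone is any degree $\be$ which computes:
\begin{enumerate}
\item[(E1)] $\A$ and a presentation of $\alpha$;
\item[(E2)] the relation $\cong$ on tuples, and the relations $\leq_\gamma$ uniformly in $\gamma<1+\alpha$;
\item[(E3)] a function which, given $\bar p$ and $1\leq\beta<1+\alpha$, returns a $\beta$-free tuple over $\bar p$.
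\end{enumerate}
Fix $\bd\geq\be$, and take $\rho$, $I_n$ and $K$ from Lemma~\ref{lem:kernel}. Let $I_n[s]$ be the part of $I_n$ enumerated within $s$ steps. Write $\bar c_j(\bar p,n)$ for the tuples which Lemma~\ref{lem:coding} gives for $\bar p$ and $\beta=\max(1,\rho(n))$. By (E1)--(E3), the choices in the proof of that lemma can be made by $\be$, so $\bar c_j(\bar p,n)$ is a $\bd$-computable function of $j$, $\bar p$ and $n$.

At stage $s$ we define a tuple $\bar p_s$, which approximates an isomorphism $\B\to\A$, and a finite list $\sigma_s$ of earlier stages. Put
\[ n_s=|\sigma_s|\qquad\text{and}\qquad\rho_s=\rho(n_s). \]
When a stage $t$ appears as an entry of a list, it stands for the \emph{guess} that $n_t\in K$. We will maintain the condition
\begin{equation}\tag{$*$}
\bar p_t\leq_{\rho_t}\bar p_s\quad\text{for every entry $t$ of $\sigma_s$.}
\end{equation}
This is what allows us to return to $\bar p_t$ if the guess $t$ is contradicted. A \emph{conflict at $s$} is a pair $(t,u)$ of entries of $\sigma_s$, occurring in either order, with $n_u\in I_{n_t}[s]$. In a conflict, $\rho_u<\rho_t$ by (K1).

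\medskip
\noindent\textit{Construction.}
\smallskip

\textit{Stage $0$}: Let $\sigma_0$ and $\bar p_0$ be empty.

\smallskip
\textit{Stage $s+1$, Case 1}: There is no conflict at $s$. Make a new guess by setting
\[ \sigma_{s+1}=\sigma_s\conc s,\qquad \bar p_{s+1}=\bar c_0(\bar p_s,n_s). \]

\textit{Stage $s+1$, Case 2}: Otherwise, take the least conflict $(t,u)$ at $s$, and say that $u$ \emph{refutes} $t$. By $(*)$ and (C3), there is $j>0$ with $\bar p_s\leq_{\rho_u}\bar c_j(\bar p_t,n_t)$. For the least such $j$, set
\[ \sigma_{s+1}=\sigma_t\conc u,\qquad \bar p_{s+1}=\bar c_j(\bar p_t,n_t). \]

\noindent\textit{End of construction.}
\medskip

Note that $\sigma_t$ need not be an initial segment of $\sigma_s$ in Case 2, so guesses which were refuted earlier may come back.

We check $(*)$ at $s+1$. In Case 1 it follows from $(*)$ at $s$ and $\bar p_s\subseteq\bar p_{s+1}$. In Case 2, each entry $v$ of $\sigma_t$ has $\bar p_v\leq_{\rho_v}\bar p_t\subseteq\bar p_{s+1}$, and the last entry $u$ has $\bar p_u\leq_{\rho_u}\bar p_s\leq_{\rho_u}\bar p_{s+1}$. So the construction never gets stuck, and it is $\bd$-computable. In both cases $\bar p_s\leq_0\bar p_{s+1}$, so
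\begin{equation}\label{eq:diagram}
D(\bar p_0)\subseteq D(\bar p_1)\subseteq D(\bar p_2)\subseteq\cdots.
\end{equation}

\begin{lemma}\label{lem:path}
There are stages $0=s_0<s_1<\cdots$ such that, for each $n$, the list $\sigma_{s_n}$ has length $n$, there is no conflict at $s_n$, and one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma_{s_{n+1}}=\sigma_{s_n}\conc s_n$ and $\bar p_{s_{n+1}}=\bar c_0(\bar p_{s_n},n)$;
\item[(b)] $\sigma_{s_{n+1}}=\sigma_{s_n}\conc u$ with $n_u\in I_n$, and $\bar p_{s_{n+1}}=\bar c_j(\bar p_{s_n},n)$ with $j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $t$ \emph{sound} if no sound $u$ refutes $t$ at any stage. This is a definition by recursion on the ordinal $\rho_t$, since $\rho_u<\rho_t$ whenever $u$ refutes $t$. We choose the $s_n$ so that every entry of $\sigma_{s_n}$ is sound. This holds for $s_0=0$.

Suppose that $s=s_n$ has been chosen. There is no conflict at $s$, as otherwise one sound entry of $\sigma_s$ would refute another. So Case 1 applies at stage $s+1$. If $s$ is sound, let $s_{n+1}=s+1$; then (a) holds. If $s$ is not sound, let $s_{n+1}$ be the first stage at which a sound $u$ refutes $s$. This stage is later than $s$, and (b) holds.
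\end{proof}

\begin{lemma}\label{lem:truth}
If \textup{(a)} holds for $n$ then $n\in K$, and if \textup{(b)} holds for $n$ then $n\notin K$.
\end{lemma}

\begin{proof}
Let $L=\{n_t: t\text{ is an entry of some }\sigma_{s_k}\}$. If $n\in L$ then $I_n\cap L=\emptyset$, since otherwise there would be a conflict at $s_k$ for all large $k$. Thus (a) gives $n\in L$ and hence $I_n\cap L=\emptyset$, while (b) gives $I_n\cap L\neq\emptyset$ and hence $n\notin L$. So $L$ satisfies (K2), and therefore $L=K$.
\end{proof}

The tuples $\bar p_{s_n}$ are nested, and by (C1) their union is a bijection $g\colon\omega\to\A$. Let $\B$ be the structure on $\omega$ which makes $g$ an isomorphism. Its atomic diagram is given by $\bigcup_n D(\bar p_{s_n})$. By \eqref{eq:diagram} this equals $\bigcup_s D(\bar p_s)$, so $\B$ is $\bd$-computable.

\begin{lemma}
If $f\colon\B\to\A$ is an isomorphism, then $f\oplus\bd\geq_T\bd^{(\alpha)}$.
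\end{lemma}

\begin{proof}
As $f\circ g^{-1}$ is an automorphism of $\A$, we have $f\res\ell\cong g\res\ell$ for all $\ell$. We compute the tuples $\bar p_{s_n}$ by recursion on $n$, starting from the empty tuple. Given $\bar p_{s_n}$, write $\bar c_i$ for $\bar c_i(\bar p_{s_n},n)$. We know that $\bar p_{s_{n+1}}=\bar c_j\subseteq g$ for some $j$. By (C2), this $j$ is the least $i$ with $f\res|\bar c_i|\cong\bar c_i$, so $f\oplus\bd$ can find it. By Lemma~\ref{lem:truth}, $n\in K$ if and only if $j=0$. Thus $f\oplus\bd$ computes $K$, and (K3) applies.
\end{proof}

This proves (2), which is all that Theorem~\ref{thm:main} requires. For (1), it is enough to show that $\bd^{(\alpha)}$ decides soundness, since it then computes the stages $s_n$ and hence $g$. If $\rho_t=0$, then $t$ is sound. If $\rho_t=1+\gamma$, then $t$ is unsound exactly when the construction at some stage refutes it by a sound $u$, where $\rho_u$ is $0$ or $1+\delta$ with $\delta<\gamma$. So by effective transfinite recursion, the set of unsound $t$ with $\rho_t=1+\gamma$ is c.e.\ in $\bd^{(\gamma)}$, uniformly in $\gamma<\alpha$. These sets are therefore uniformly computable in $\bd^{(\alpha)}$.
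\end{proof}

\begin{remark}
As in \cite{CHT}, the proof has an unrelativized reading. If (E1)--(E3) hold with $\be=\bz$, then $\A$ has a computable copy all of whose isomorphisms with $\A$ compute $\bz^{(\alpha)}$. If $\A$ is also $\Delta^0_{1+\alpha}$ categorical, then $\bz^{(\alpha)}$ is its strong degree of categoricity.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F1) and Lemma~\ref{lem:scott}, there is a least countable $\alpha$ such that $\A$ is $\Delta^0_{1+\alpha}$ categorical on a cone. Theorem~\ref{thm:lower} applies to this $\alpha$. Let $\bd$ compute $\A$ and lie in both cones, and let $\B$ be the copy given by Theorem~\ref{thm:lower}. Then $\bd^{(\alpha)}$ computes an isomorphism between any two $\bd$-computable copies of $\A$, and $f\oplus\bd\geq_T\bd^{(\alpha)}$ for every isomorphism $f$ between $\B$ and $\A$. In particular, any $\bc\geq\bd$ which computes an isomorphism between these two copies satisfies $\bc\geq\bd^{(\alpha)}$. So $\A$ has strong degree of categoricity $\bz^{(\alpha)}$ on a cone.
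\end{proof}

\end{document}
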